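# Cardinality-constrained homomorphism problems have no parameterized dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract**

Every valued constraint satisfaction problem over a finite domain is polynomial-time solvable or NP-hard. We show that the parameterized analogue of this theorem, with the cost of the solution as the parameter, fails. Assume that the exponent needed to find a $k$-clique is at least some computable function of $k$ tending to infinity. Then there are infinitely many finite valued constraint languages whose problems are pairwise incomparable and neither fixed-parameter tractable nor W[1]-hard. The same holds for $(H,C,\le K)$-coloring of undirected graphs, which answers a question of Marx, O'Sullivan, and Razgon in the negative. Assuming only $\mathrm{FPT}\ne\mathrm{W}[1]$, we show that it is undecidable which of these problems are fixed-parameter tractable. The main tool is a finite constraint language in which the size of the smallest hardness gadget is controlled by a prescribed computation.

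## 1 Introduction

Constraint satisfaction over a fixed finite domain is the standard example of a problem family without intermediate complexity. Each such problem is polynomial-time solvable or NP-hard [5, 24]. The same is true of *valued* constraint satisfaction problems (VCSPs), where constraints have finite or infinite costs [16]. Many basic parameterized problems, such as VERTEX COVER, BIPARTIZATION, and ALMOST 2-SAT, ask whether an instance of a fixed VCSP has a solution of cost at most $k$. Such a problem is *fixed-parameter tractable* (FPT) if it has an $f(k)\cdot n^{O(1)}$ time algorithm with $f$ computable. One would like to sort all of them into FPT and W[1]-hard cases.

Marx, O'Sullivan, and Razgon [20] posed this task for graph homomorphisms. Fix an undirected graph $H$ and a set $C\subseteq V(H)$. In $(H,C,\le K)$-*coloring* [10], the input is a graph $G$ and a budget function $K:C\to\mathbb Z^+$. We ask for a homomorphism $G\to H$ that uses each $c\in C$ at most $K(c)$ times, and the parameter is $k=\sum_c K(c)$. Using treewidth reduction, they proved that the problem is FPT when $H\setminus C$ is a single edge. They suggested that a full FPT versus W[1]-hard dichotomy might be within reach [20, Sections 5 and 6].

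We show that, under a weak hardness assumption, there is no such dichotomy. It also fails for the following restricted kind of VCSP. Let $\Gamma$ be a finite set of relations on a finite domain with a distinguished value $*$. In $\mathrm{MinStar}(\Gamma)$, we are given constraints from $\Gamma$ and an integer $k$. We ask for a satisfying assignment with at most $k$ *stars*, that is, variables of value $*$.

A W[1]-hardness proof typically starts with a *selector*, a gadget whose cheap solutions encode a choice among $N$ items. Our languages have selectors for every $N$, but a prescribed computation decides whether their size is polynomial. Where selectors are small, CLIQUE reduces to the problem. Where they are large, an instance of size $n$ can offer only $n^{o(1)}$ alternatives at any one place, and bounded search solves it in FPT time.

### 1.1 Results

The main result uses an effective form of $\mathrm{FPT}\neq\mathrm{W}[1]$.

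**Hypothesis 1.1.** *There is a computable function $\kappa$ such that, for every integer $c\ge3$, no $O(N^c)$ time algorithm decides whether an $N$-vertex graph has a clique of size $\kappa(c)$.*

This is formally stronger than $\mathrm{FPT}\ne\mathrm{W}[1]$. It holds, for example, if $k$-CLIQUE has no $O(N^{\log^* k})$ time algorithm for any large $k$. The following results apply to both $\mathrm{MinStar}(\Gamma)$ and $(H,C,\le K)$-coloring. We call $\Gamma$, or $(H,C)$, the *template*.

- Under Hypothesis 1.1, there are templates whose problems are neither FPT nor W[1]-hard. Infinitely many of them are pairwise incomparable under parameterized Turing reductions (Theorem 5.4).

- If $\mathrm{FPT}\ne\mathrm{W}[1]$, then neither the FPT templates nor the W[1]-hard templates are recursively enumerable (Theorem 5.2). Hence neither side is characterized by the existence of a finite checkable certificate, such as a polymorphism or a gadget.

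- Both results follow from an unconditional theorem. It turns any logspace-decidable set of integers into a single finite template, whose problem is easy or encodes CLIQUE at input sizes prescribed by the set (Theorem 5.1).

Parameterized dichotomies are known in several restricted settings. Marx [19] and Bulatov and Marx [6] studied constraints on the number of nonzero variables. There only one value is free, and the "at most $k$" version is always FPT by branching. Kim, Kratsch, Pilipczuk, and Wahlström [15] classified Boolean MinCSP, and their flow-augmentation technique also settled the conjectured dichotomy of Chitnis, Egri, and Marx [9] for list $H$-coloring with vertex deletions. Jonsson et al. [14] study the ordered selectors behind such results.

Non-dichotomy theorems in the style of Ladner [17] are known when the problem is specified by an infinite structure or an infinite class of structures [2, 8, 22]. In those settings, the infinite object can store the diagonalization. Our templates are finite, and the input is unrestricted. Undecidability results for finite templates of *promise* CSPs were obtained by Larrauri [18], and the length of gadget definitions is studied in [7].

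The proof borrows the bipartite encoding of Feder and Vardi [12], the treewidth reduction of [20], and delayed diagonalization [17, 23]. Our way of checking a word by one automaton run per marked position resembles the class automata of [4].

## 2 Derivations of prescribed size

This section contains the combinatorial core of the paper. We write $[m]=\{1,\dots,m\}$, and logarithms are to base 2.

**Definition 2.1.** A *rule* of arity $r\ge0$ over a finite alphabet $\Sigma$ is a nonempty regular language $\rho$ over $\Sigma^{r+1}$ that is closed under reversal and under deleting letters. Write words $w_0,\dots,w_r\in\Sigma^m$ as the rows of a matrix. We say that $w_0$ *follows* from the *premises* $w_1,\dots,w_r$ by $\rho$ if the sequence of columns belongs to $\rho$.

A *calculus* consists of $\Sigma$, finitely many rules, and a goal letter $g\in\Sigma$. A *derivation of width $m$* is a sequence of distinct words of $\Sigma^m$ that contains $g^m$, in which every word follows from earlier ones. Its *size* is the number of words. Let $s(m)$ be the minimum size of a derivation of width $m$.

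Deleting the same positions from all words of a derivation, and then dropping repeated words, gives a derivation of smaller width.

Throughout, $E$ is a set of positive integers such that $t\in E$ is decidable in space $O(\log t)$. Let $e(h)$ be the largest element of $E\cap[h]$, or $0$ if there is none.

**Theorem 2.2.** *From a Turing machine for $E$ and its space bound, one can construct a calculus with the following properties.*

(a) *$s(4^{t+1})\ge 2^{2t^2}$ for every $t\in E$.*

(b) *For every $h\ge1$, a derivation of width $2^h$ can be computed in time $2^{O(h)}(2h+1)^{O(e(h)^4)}$.*

The difficulty is that rules are closed under deleting positions, so no rule can require a set to be nonempty. We use the order of the derivation instead: a rule application that cheats will need a premise that cannot have been derived yet.

### 2.1 The calculus

A *counter machine* has finitely many states, an initial state $q_0$, and $d$ counters. On input $t\ge1$, the counters start at $0$ and range over $\{0,\dots,t\}$. There are four types of states.

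- An *up-state* $q$ increases a specified counter by one and moves to a state $q'$. If the counter is $t$, it leaves the counter unchanged and moves to a state $q''$.
- A *down-state* decreases a counter in the same way, moving to $q''$ if the counter is $0$.
- A *tick state* $q$ just moves to a state $q'$.
- A *halting state* stops the machine.

These machines are two-way multihead automata on a unary input, so they effectively simulate space $O(\log t)$ [13]. After adding four nested loops, we obtain a machine that halts on every input, ticks $4t^4$ times if $t\in E$, and never ticks if $t\notin E$.

Words will represent statements about subsets of $[m]$. For a predicate symbol $P$ of arity $a$, the alphabet contains the letters $\{P\}\times\{0,1\}^a$. The *statement* $P(S_1,\dots,S_a)$ is the word whose $p$-th letter records $P$ and which of the sets contain $p$. The goal letter is the letter of the nullary symbol $\mathsf{Goal}$.

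We write rules as "conclusion $\Leftarrow$ premises." Their conditions are conjunctions of Boolean identities between sets and assertions that a set is a (possibly empty) interval or has at most one element. Such conditions are regular and closed under reversal and deletion of positions. This remains true when auxiliary sets are quantified existentially, so they define rules in the sense of Definition 2.1.

The *blocks* of a set $B\subseteq[m]$ are its maximal nonempty intervals. The first rules force a set with many blocks to appear.

1. $\mathsf{Goal}\Leftarrow \mathsf{Split}(\emptyset,[m])$.
2. If $J$ is the disjoint union of intervals $J_1$ and $J_2$, then
$$\mathsf{Split}(B,J)\Leftarrow \mathsf{Split}(B,J_1),\ \mathsf{Split}(B\cup J_2,J_1),\ \mathsf{Split}(B,J_2),\ \mathsf{Split}(B\cup J_1,J_2).$$
3. If $|J|\le1$, then $\mathsf{Split}(B,J)\Leftarrow\mathsf{Space}(B)$.

The next rules run the machine on the number of blocks of $B$. The sets $\mathbf A=(A_1,\dots,A_d)$ represent the counters, and $F,T$ are two further sets. For an up-state acting on counter $j$, let $D=B\setminus A_j$. For a down-state, let $D=A_j$.

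4. $\mathsf{Space}(\emptyset)$ needs no premises.
5. If $I\subseteq B$ is an interval, then
$$\mathsf{Space}(B)\Leftarrow\mathsf{Space}(B\setminus I),\ \mathsf{Run}_{q_0}(B,(\emptyset,\dots,\emptyset),\emptyset,[m]).$$
6. If $q$ is an up- or down-state and $D=\emptyset$, then $\mathsf{Run}_q(B,\mathbf A,F,T)\Leftarrow\mathsf{Run}_{q''}(B,\mathbf A,F,T)$.
7. If $q$ is an up- or down-state and $I\subseteq D$ is an interval, then
$$\mathsf{Run}_q(B,\mathbf A,F,T)\Leftarrow\mathsf{Space}(B\setminus I),\ \mathsf{Run}_{q'}(B,\mathbf A',F,T),$$
where $\mathbf A'$ is obtained by replacing $A_j$ with $A_j\triangle I$.

The remaining rules make ticks expensive. In rules 8 and 9, $q$ is a tick state.

8. $\mathsf{Run}_q(B,\mathbf A,F,T)\Leftarrow\mathsf{Run}_{q'}(B,\mathbf A,F\cup T,[m]),\ \mathsf{Find}_q(B,\mathbf A,F,T,[m])$.
9. For any $S\subseteq[m]$,
$$\begin{aligned}\mathsf{Find}_q(B,\mathbf A,F,T,J)\Leftarrow{}&\mathsf{Find}_q(B,\mathbf A,F,T,J\cap S),\ \mathsf{Find}_q(B,\mathbf A,F,T,J\setminus S),\\&\mathsf{Run}_{q'}(B,\mathbf A,F,T\cap S),\ \mathsf{Run}_{q'}(B,\mathbf A,F,T\setminus S).\end{aligned}$$
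10. A $\mathsf{Find}$ statement with $|J|\le1$ needs no premises. Neither does a $\mathsf{Run}_q$ statement with $q$ halting.

### 2.2 The lower bound

*Proof of Theorem 2.2(a).* Let $t\in E$ and $m=4^{t+1}$. Fix a derivation of width $m$, together with a rule application justifying each word. We repeatedly pass from a statement to one of its premises. Premises occur earlier, so every such descent ends.

**Claim 2.3.** *The derivation contains a statement $\mathsf{Space}(B)$ in which $B$ has at least $t$ blocks.*

*Proof.* Start at $\mathsf{Split}(\emptyset,[m])$. We maintain that $J$ is a nonempty interval disjoint from $B$. If the current statement is justified by rule 2, then $J_1$ and $J_2$ are nonempty, since otherwise the statement would be its own premise. Say $|J_1|\ge|J_2|$. We pass to $\mathsf{Split}(B,J_1)$ or $\mathsf{Split}(B\cup J_2,J_1)$.

Unless $J_2$ contains $1$ or $m$, some position of $J_2$ is adjacent to a position outside $J$. We choose the premise in which exactly one of these two positions belongs to the new set $B$. Neither position changes later.

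Rule 3 is reached only after at least $\log m=2t+2$ steps, and in at most two of them $J_2$ contains $1$ or $m$. Thus membership in the final set $B$ changes at least $2t$ times along $[m]$, and $B$ has at least $t$ blocks. □

Let $\mathsf{Space}(B)$ be the *first* statement as in the claim. Removing an interval $I\subseteq B$ lowers the number of blocks only if $I$ is a block, and then lowers it by one. Hence, whenever $\mathsf{Space}(B\setminus I)$ occurs earlier than $\mathsf{Space}(B)$, the interval $I$ is a block of $B$. Our statement is justified by rule 5, so $B$ has exactly $t$ blocks.

Pass to its premise $\mathsf{Run}_{q_0}$. From here we can follow the computation of the machine on input $t$, with each $A_j$ being a union of as many blocks of $B$ as the value of counter $j$. Indeed, if rule 6 is used, then $D=\emptyset$, so the counter is at its limit. If rule 7 is used, then its premise $\mathsf{Space}(B\setminus I)$ precedes $\mathsf{Space}(B)$. Thus $I$ is a block contained in $D$, and the counter correctly changes by one.

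At a tick, we can reach the next $\mathsf{Run}$ statement in either of two ways.

(i) We can replace $(F,T)$ by $(F\cup T,[m])$.

(ii) For any distinct positions $p,p'$, we can replace $T$ by its intersection with some set that contains $p$ but not $p'$.

Option (i) is the first premise of rule 8. For (ii), take the second premise, and descend through $\mathsf{Find}$ statements with $p,p'\in J$. Each of them is justified by rule 9. The descent can continue until $S$ separates $p$ from $p'$, and then we take the appropriate $\mathsf{Run}$ premise.

Now let $Y\subseteq[2t^2]\subseteq[m]$ be arbitrary. For each $p\in Y$, spend $2t^2-1$ ticks on option (ii) to obtain $T\cap[2t^2]=\{p\}$, and then one tick on option (i). This takes at most $4t^4$ ticks and reaches a statement with $F\cap[2t^2]=Y$. Different sets $Y$ give different statements, so the derivation has size at least $2^{2t^2}$. □

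### 2.3 The upper bound

*Proof of Theorem 2.2(b).* Let $m=2^h$. A *dyadic interval of depth $i$* is obtained from $[m]$ by halving $i$ times. Starting from $\mathsf{Goal}$, we apply the rules backwards, using rules 3, 4, 6, and 10 whenever possible. Otherwise, we make the following choices.

- In rule 2, split $J$ into its two halves.
- In rules 5 and 7, let $I$ be the leftmost block of $B$ and of $D$, respectively.
- In rule 9, if $J$ has depth $i<h$, let $S$ be the union of the left halves of all dyadic intervals of depth $i$.

The process terminates: the machine halts, $J$ shrinks in rules 2 and 9, and the $\mathsf{Space}$ premises of rules 5 and 7 have fewer blocks.

There are $O(4^h)$ $\mathsf{Split}$ statements. Each set $B$ in them has at most $h$ blocks. Later sets $B$ are obtained by deleting blocks, so there are $O(8^h)$ $\mathsf{Space}$ statements.

Fix one of these sets $B$, with $t\le h$ blocks. The machine never repeats a configuration, so it makes $O((h+1)^d)$ steps, and each step determines $\mathbf A$. It ticks at most $4e(h)^4$ times. Only $h$ different sets $S$ are used, so a tick updates $(F,T)$ in at most $2h+1$ ways. Each $\mathsf{Run}$ statement gives rise to fewer than $2m$ $\mathsf{Find}$ statements.

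Altogether there are at most $2^{O(h)}(2h+1)^{4e(h)^4}$ distinct statements. They can be listed, with premises first, in time polynomial in this bound. □

## 3 Constraint satisfaction with one costly value

We now turn derivation size into gadget size.

**Theorem 3.1.** *From a calculus one can construct a finite language $\Gamma$ with the following properties.*

(a) *Given an $N$-vertex graph, an integer $k\le N$, and a derivation of width $N$, one can construct in polynomial time an instance of $\mathrm{MinStar}(\Gamma)$ with parameter $k$ that is a yes-instance if and only if the graph has a $k$-clique.*

(b) *There are an algorithm for $\mathrm{MinStar}(\Gamma)$ and a computable function $\gamma$ such that, for every $m\ge2$, the running time on instances of size $n$ with fewer than $s(m)$ variables is $m^{\gamma(k)}n^{O(1)}$.*

### 3.1 The language

For every rule $\rho$, fix a deterministic automaton with state set $Q_\rho$ and partial transition function $\delta$, in which every state lies on an accepting computation. The domain of $\Gamma$ is the disjoint union of the following *sorts*. Each sort also has its own additional value $\bot$.

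| Sort | Values other than $\bot$ |
|---|---|
| selector | $0,*,1$ |
| copy | $0,\bullet,1$ |
| link | $0,1$ |
| word | $\Sigma\cup\{\square\}$ |
| scan, one for each rule $\rho$ of arity $r$ | $Q_\rho\times(\Sigma^{r+1}\cup\{\square\})$ |
| dummy | $0$ |

Only the selector value $*$ is costly. A *gate* has input sorts, an output sort, and allowed outputs for some tuples of inputs. Tuples not listed below have no allowed output.

- $\mathsf{Const}_a$, for each value $a\ne\bot$, has no inputs and outputs $a$.
- $\mathsf{Choose}$ (link $\to$ selector) maps $0$ to either $0$ or $*$, and maps $1$ to $1$.
- $\mathsf{Copy}$ (selector $\to$ copy) maps $0,*,1$ to $0,\bullet,1$, respectively.
- $\mathsf{Scan}_{\rho,c}$ (scan, copy $\to$ scan) is defined for each column $c\in\Sigma^{r+1}$. Whenever $q'=\delta(q,c)$ exists, it maps
$$((q,\square),0)\mapsto(q',\square),\qquad((q,\square),\bullet)\mapsto(q',c),\qquad((q,b),1)\mapsto(q',b)\ \text{ for }b\ne\square.$$
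- $\mathsf{Infer}_\rho$ (scan, $r$ words $\to$ word) maps
$$((q,\square),\square,\dots,\square)\mapsto\square,\qquad((q,(a_0,\dots,a_r)),a_1,\dots,a_r)\mapsto a_0.$$
- $\mathsf{Permit}$ (copy, word $\to$ link) maps $(0,\square)$ to $0$, and maps $(\bullet,g)$ and $(1,g)$ to $1$.
- $\mathsf{Nand}$ (copy, copy $\to$ dummy) maps every pair of non-$\bot$ values except $(\bullet,\bullet)$ to $0$.

The relation of a gate consists of the correctly sorted tuples in which some input is $\bot$ or the output is allowed. The language $\Gamma$ contains these relations and, for each sort, the unary relation $\{\bot\}$. In particular, it contains all singleton unary relations.

### 3.2 From derivations to selectors

*Proof of Theorem 3.1(a).* We build a gadget with selector variables $x_1,\dots,x_N$. Start with a link variable $\ell_0$ fixed to $0$. For $j=1,\dots,N$, add the following constraints.

1. Obtain $x_j$ from $\ell_{j-1}$ by $\mathsf{Choose}$, and $y_j$ from $x_j$ by $\mathsf{Copy}$.
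2. Go through the words of the derivation, restricted to the positions $[j]$. Suppose that the current word follows by $\rho$, with columns $c_1,\dots,c_j$. Start with the constant $(q,\square)$, where $q$ is the initial state for $\rho$. Apply $\mathsf{Scan}_{\rho,c_1},\dots,\mathsf{Scan}_{\rho,c_j}$ with second inputs $y_1,\dots,y_j$. Then apply $\mathsf{Infer}_\rho$ to the result and the variables of the premises. The output is the variable of the current word.
3. Obtain $\ell_j$ by applying $\mathsf{Permit}$ to $y_j$ and the variable of the goal word.

By induction on $j$, the possible values of $(x_1,\dots,x_j)$ are exactly $0\cdots0$ and the patterns $0\cdots0\,{*}\,1\cdots1$. In the first case, all word variables of stage $j$ equal $\square$, and $\ell_j=0$. In the second case, each of them equals the letter of its word at the position of the star, and $\ell_j=1$.

Finally, fix $\ell_N$ to $1$. The gadget now has $N$ solutions, one for each position of its unique star.

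Take $k$ disjoint gadgets, and identify the vertices of the graph with $[N]$. For every two gadgets and all $a,b\in[N]$ that are equal or nonadjacent, apply $\mathsf{Nand}$ to $y_a$ of the first gadget and $y_b$ of the second. The solutions correspond to ordered $k$-cliques, and each has exactly $k$ stars. □

### 3.3 From selectors to derivations

Consider now an arbitrary instance. Discard variables that occur in no constraint, and reject if a variable occurs in positions of different sorts.

The *active* variables form the smallest set that contains the output of every gate constraint whose inputs are all active. No solution assigns $\bot$ to an active variable, so we reject if a constraint demands this. Assigning $\bot$ to all inactive variables satisfies every constraint that involves one of them. We therefore discard these variables and constraints.

Order the remaining variables as $v_1,\dots,v_\nu$ so that each $v_i$ is the output of a gate constraint with earlier inputs. Fix such a constraint, and call it the *definition* of $v_i$. An *evaluation of length $i$* is an assignment to $v_1,\dots,v_i$ that satisfies their definitions and has at most $k$ stars. It is determined by its length and its set of stars.

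Suppose that $x$ is defined by $\mathsf{Choose}$ from $\ell$, that $\ell$ is defined by $\mathsf{Permit}$ with first input $y$, and that $y$ is defined by $\mathsf{Copy}$ from $x'$. Then we call $x'$ the *parent* of $x$. This makes the selector variables a forest. A root either has the same value in all evaluations or takes only the values $0$ and $*$. Any other selector variable has value $1$ exactly when its parent is nonzero. This implies:

**Proposition 3.2.** *Suppose that a selector variable $x$ has value $0$ in some evaluation. Then, in every evaluation that assigns $x$, its value is $1$ if and only if a proper ancestor of $x$ is a star.*

The following configuration describes a choice among many alternatives.

**Definition 3.3.** A *ladder of size $p$* consists of selector variables $x_1,\dots,x_p$ and evaluations $\alpha_1,\dots,\alpha_p$ of a common length, such that $\alpha_a(x_b)$ is $0$ for $b<a$, is $*$ for $b=a$, and is $1$ for $b>a$.

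We want to extract a derivation from a large ladder, with the evaluations serving as positions. An evaluation may have several stars, so different scans may order the evaluations differently. The next lemma lets us align them. It is a simple instance of the polynomial Ramsey property of semialgebraic relations [1].

**Lemma 3.4.** *Let $m\ge2$. Consider a sequence of $m^{4^{d^2}}$ vectors in $\mathbb Z^d$ such that no integer occurs in two of them. It has a subsequence $z_1,\dots,z_m$ such that, for all coordinates $i,j$, the truth of $z_a[i]<z_b[j]$ is the same for all $a<b$.*

*Proof.* We make at most $d^2$ steps, each passing from $x^4$ vectors to $x$ of them, where $x\ge2$. First, make each coordinate monotone using the Erdős–Szekeres theorem.

Next, for each pair $\{i,j\}$, consider the closed intervals with endpoints $z_a[i]$ and $z_a[j]$. Among $x^4$ intervals, there are $x^2$ that are pairwise disjoint or $x^2$ with a common point $\xi$. In the first case, all comparisons between two intervals agree with the comparison of their $i$-th coordinates, and that coordinate is monotone. In the second case, keep $x\le x^2/2$ vectors that all satisfy $z_a[i]\le\xi\le z_a[j]$, or all satisfy the reverse inequalities. □

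**Lemma 3.5.** *Let $m\ge2$ and $M=m^{4^{4k^2}}$. If $\nu<s(m)$, then every ladder has size at most $k\cdot k!\,(M+1)^k$.*

*Proof.* Suppose that there is a larger ladder. Its star sets are distinct, nonempty, and of size at most $k$. By the sunflower lemma [11], we can pass to a ladder of size $M+2$ whose star sets consist of a common core and pairwise disjoint petals. The petal of $\alpha_a$ contains $x_a$.

Let $\beta=\alpha_{M+2}$. The variable $x_{M+1}$ has value $1$ in $\alpha_1,\dots,\alpha_M$ and value $0$ in $\beta$, so it is not a root. The $\mathsf{Permit}$ gate before it therefore reads a word variable $w^*$ that has value $g$ in $\alpha_1,\dots,\alpha_M$ and value $\square$ in $\beta$.

Perform a depth-first search of the forest, recording distinct entry and exit times. For $a\le M$, list the times of the variables in the petal of $\alpha_a$ as a vector in $\mathbb Z^{2k}$, repeating a variable if necessary. Apply Lemma 3.4, and rename the resulting evaluations $\alpha_1,\dots,\alpha_m$.

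**Claim 3.6.** *Let $u$ be a star of $\alpha_b$ with $\beta(u)=0$. Then the truth of $\alpha_a(u)=1$ is the same for all $a<b$, and it is the same for all $a>b$.*

*Proof.* As $\beta(u)=0$, neither $u$ nor any of its ancestors is in the core. By Proposition 3.2, $\alpha_a(u)=1$ holds exactly when the petal of $\alpha_a$ contains a proper ancestor of $u$. This is determined by the comparisons between the vectors of $\alpha_a$ and $\alpha_b$. □

Call a word variable $w$ *relevant* if $\beta(w)=\square$ and $\alpha_a(w)\ne\square$ for all $a\in[m]$. Associate with it the word $\widehat w=\alpha_1(w)\cdots\alpha_m(w)$. The variable $w^*$ is relevant, and its word is $g^m$. We show that each $\widehat w$ follows from the words of earlier relevant variables.

A relevant variable $w$ is not constant. Hence it is defined by some $\mathsf{Infer}_\rho$ from a scan variable $z$ and word variables $w_1,\dots,w_r$, which are also relevant. Trace the definitions back from $z$ to a constant. This gives a sequence of $\mathsf{Scan}$ gates with columns $c_1,\dots,c_p$ and second inputs $y_1,\dots,y_p$. The automaton can read $c_1\cdots c_p$ from some state. This word is therefore a factor of a word in $\rho$, and so belongs to $\rho$.

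The second component of a scan never returns to $\square$ after leaving it. In $\beta$ it ends as $\square$. Thus it starts as $\square$, and $\beta(y_j)=0$ for every $j$. In $\alpha_a$, the variables $y_1,\dots,y_p$ must then have the pattern $0\cdots0\bullet1\cdots1$. If $j(a)$ is the position of $\bullet$, then
$$(\alpha_a(w),\alpha_a(w_1),\dots,\alpha_a(w_r))=c_{j(a)}.$$

The variable $y_{j(b)}$ is not constant, so it copies a selector variable $u_b$. This variable is a star in $\alpha_b$ and has value $0$ in $\beta$. It lies in the petal of $\alpha_b$, and hence is not a star in any other $\alpha_a$. It follows that $j$ is injective, and that $j(a)<j(b)$ if and only if $\alpha_a(u_b)=1$.

Let $a<b$. Claim 3.6, applied first to $u_b$ and then to $u_1$, gives
$$j(a)<j(b)\iff j(1)<j(b)\iff j(1)<j(2).$$
Thus $j$ is monotone. Since $\rho$ is closed under deletion and reversal, it contains $c_{j(1)}\cdots c_{j(m)}$. This means that $\widehat w$ follows from $\widehat{w}_1,\dots,\widehat{w}_r$.

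After dropping repetitions, the words of the relevant variables form a derivation of width $m$ and size at most $\nu$. This contradicts $\nu<s(m)$. □

### 3.4 The algorithm

*Proof of Theorem 3.1(b).* Preprocess the instance as in Section 3.3. For each variable $v$, define a sequence $\Lambda(v)$ of selector variables.

- If $v$ is a selector variable, $\Lambda(v)$ is the path from its root to $v$.
- If $v$ is defined by $\mathsf{Copy}$, $\mathsf{Infer}$, or $\mathsf{Permit}$, it inherits the sequence of its first input.
- If $v$ is defined by $\mathsf{Scan}$, take the sequence of its first input. If its second input is defined by $\mathsf{Copy}$, append the variable being copied.
- In all other cases, $\Lambda(v)$ is empty.

The gate tables give two properties, valid in every evaluation that assigns $v$. First, if a member of $\Lambda(v)$ is a star, then all earlier members are $0$ and all later members are $1$. Second, the value of $v$ is determined by which member of $\Lambda(v)$, if any, is a star.

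Call a member of $\Lambda(v_i)$ *live for $v_i$* if it is a star in some evaluation of length $i$. By the first property, the live members and their witnessing evaluations form a ladder. By Lemma 3.5, their number is at most $\lambda=k\cdot k!\,(M+1)^k$. By the second property, two evaluations agree on $v_i$ if they have the same stars among these live members.

We compute the live members for $i=1,\dots,\nu$ in turn. For this it suffices to decide, given a set $X$ of selector variables among $v_1,\dots,v_i$, whether some evaluation of length $i$ has a star set containing $X$.

If $|X|>k$, the answer is no. Otherwise, compute the values of $v_1,\dots,v_i$ in order, trying to make exactly the variables in $X$ stars. If this succeeds, the answer is yes. Suppose that it first fails at $v_j$. Then every evaluation whose star set contains $X$ has a star outside $X$ that is either $v_j$ or live for an input of the definition of $v_j$. These live members are already known. We branch on the $O(\lambda+1)$ possibilities, adding one to $X$. The recursion has depth at most $k+1$.

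To solve the instance, run the same search with $i=\nu$ and $X=\emptyset$. Whenever it produces an evaluation, check all remaining constraints. If one is violated, branch on adding to $X$ a new variable that is live for one of the variables of that constraint. Every solution whose star set contains $X$ has such an additional star.

The total time is $(O(\lambda+1))^{k+1}n^{O(1)}$, which is at most $m^{\gamma(k)}n^{O(1)}$ for a computable function $\gamma$. □

## 4 $(H,C,\le K)$-coloring

In this section, we transfer the construction to undirected graphs without lists.

**Theorem 4.1.** *From the language $\Gamma$ of Section 3 one can construct a loopless graph $H$ and a set $C\subseteq V(H)$ with the following properties.*

(a) *The instances built in Theorem 3.1(a) can be transformed in polynomial time into equivalent instances of $(H,C,\le K)$-coloring with parameter $k+O(1)$.*

(b) *$(H,C,\le K)$-coloring on $n$-vertex graphs can be solved in time $f(k)n^{O(1)}$ with an oracle for $\mathrm{MinStar}(\Gamma)$. Each query has $O(n)$ variables and parameter at most $k+1$.*

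### 4.1 The target graph

We first build a bipartite graph $H_0$ with sides $0$ and $1$, adapting an encoding of Feder and Vardi [12]. Most of its vertices belong to *classes*.

- Every sort is a class. The selector sort is on side $1$, and the other sorts are on side $0$. The pairs in the relations $\mathsf{Choose}$ and $\mathsf{Copy}$ are edges.
- Let $R$ be a $\mathsf{Scan}$, $\mathsf{Infer}$, $\mathsf{Permit}$, or $\mathsf{Nand}$ relation. None of these involves the selector sort. The tuples of $R$ form a class on side $0$.
- For each such $R$ and each position $i$, there is a class $(R,i)$ on side $1$. It has a vertex for each value $a$ of the sort at position $i$. This vertex is adjacent to $a$ and to the tuples of $R$ whose $i$-th entry is $a$.

For each class $Q$, add a *marker* $p_Q$ whose neighborhood is $Q$. Finally, add one *hub* on each side. It is adjacent to the other hub and to all class vertices on the other side.

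**Lemma 4.2.** *Let $P$ be a bipartite graph with specified sides, some of whose vertices are precolored by vertices of $H_0$ on the same side. Deciding whether the precoloring extends to a side-preserving homomorphism with at most $k$ stars reduces in polynomial time to $\mathrm{MinStar}(\Gamma)$, with parameter $k$ and $O(|V(P)|)$ variables.*

*Proof.* Reject if the precoloring violates an edge. A vertex has *type* $Q$ if it is precolored by a vertex of $Q$ or has a neighbor precolored $p_Q$. Such a vertex must be mapped into $Q$. Reject if a vertex has two types, or if two adjacent vertices have types with no edge between them in $H_0$.

Every vertex that is neither typed nor precolored can be mapped to the hub on its side. It then remains only to map the typed vertices into their classes, respecting the edges between them.

Create one variable for each vertex whose type is a sort or a class $(R,i)$. For each vertex of type $R$, create a tuple of variables constrained by $R$. An edge at a vertex of type $(R,i)$ says that two variables are equal, and we identify them. Every other edge between typed vertices is a $\mathsf{Choose}$ or $\mathsf{Copy}$ constraint. Precolored typed vertices give singleton constraints. No selector variables are identified, so the number of stars is preserved. □

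To obtain $H$, attach to every vertex $h\ne *$ of $H_0$ an odd cycle $O_h$ that meets the rest of the graph only in $h$. These cycles have pairwise distinct lengths, all at least $5$. Call their new vertices *anchors*, and let $C$ consist of $*$ and the anchors. Note that $H\setminus C$ is bipartite.

*Proof of Theorem 4.1(a).* Set $K(*)=k$, and set $K(c)=1$ for every anchor $c$. The graph $G$ starts as a copy of $H\setminus\{*\}$.

Add a vertex for each variable. Represent $\mathsf{Choose}$ and $\mathsf{Copy}$ constraints by edges. For each other nonconstant constraint with relation $R$, add a vertex of intended class $R$. Join it to its $i$-th variable through a new vertex of intended class $(R,i)$. Join every new vertex to the copy of the marker of its intended class. Finally, if a variable is fixed to a constant $a$, identify it with the copy of $a$. In our instances, no variable is fixed twice, and none is fixed to $*$.

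A solution of the instance, together with the identity on the copy, gives the required homomorphism. For the converse, it suffices to show that every homomorphism within the budget $K$ fixes each vertex $h$ in the copy of $H_0\setminus\{*\}$.

The image of the copy of $O_h$ contains an odd cycle of $H$ of no greater length. The only odd cycles of $H$ are the attached ones. Each anchor is used at most once, so different copies cover different cycles. As the lengths are distinct, the copy of $O_h$ is mapped onto $O_h$ for every $h$.

Now $h$ has a neighbor $h'$ in $H_0\setminus\{*\}$, and $hh'$ is the only edge between $O_h$ and $O_{h'}$. Hence $h$ is mapped to itself. □

### 4.2 Removing the anchors

In an arbitrary input graph, there may be many ways to place the anchors. We first show that they are needed only to resolve conflicts of parity.

**Lemma 4.3.** *There is a map $\varphi:V(H)\times\{0,1\}\to V(H_0)$ such that:*

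1. *$\varphi(x,\sigma)$ is on side $\sigma$, and it equals $*$ only if $x=*$.*
2. *If $x$ and $y$ are adjacent in $H$, then $\varphi(x,\sigma)$ and $\varphi(y,1-\sigma)$ are adjacent.*
3. *If $x$ is a neighbor of $c$ in $H$, and $c$ has a neighbor on side $\sigma$ of $H_0$, then $\varphi(x,\sigma)$ is a neighbor of $c$.*

*Proof.* For $x\in V(H_0)$, let $\varphi(x,\sigma)$ be $x$ if $x$ is on side $\sigma$, and the hub on side $\sigma$ otherwise.

Consider a cycle $O_h$ of length $\ell$, with $h$ on side $\sigma_h$. In $H_0\setminus\{*\}$, the vertex $h$ is at distance $1$ or $3$ from the hub on the other side. Since $\ell\ge5$ is odd, this graph has a walk $u_0,\dots,u_\ell$ that ends at that hub and satisfies $u_0=u_2=h$.

For an anchor $x$ of $O_h$, exactly one of the two paths from $h$ to $x$ along the cycle has length $i\equiv\sigma-\sigma_h\pmod2$. Set $\varphi(x,\sigma)=u_i$. With $i\in\{0,\ell\}$, the same formula gives the values already defined for $x=h$. Crossing an edge of the cycle and changing $\sigma$ changes $i$ by one. This proves the first two properties.

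For the third, note that all neighbors of $c$ in $H_0$ lie on one side. So if $x\in V(H_0)$, then $\varphi(x,\sigma)=x$. If $x$ is an anchor of $O_h$, there are two possibilities. Either $c=h$ and $\varphi(x,\sigma)=u_1$, or $c$ is an anchor adjacent to $h$ and $\varphi(x,\sigma)=u_2=h$. □

Conflicts of parity are handled by treewidth reduction. A vertex set $S$ *separates* $X$ and $Y$ in a graph $P$ if no component of $P\setminus S$ meets both. The graph $\mathrm{torso}(P,Z)$ is obtained from $P[Z]$ by making the neighborhood of each component of $P\setminus Z$ a clique.

**Lemma 4.4** (Marx, O'Sullivan, and Razgon [20, Lemma 3.9]). *Given a graph $P$, vertex sets $X,Y$, and an integer $a$, one can compute in time $f(a)|V(P)|^{O(1)}$ a set $Z$ that contains every inclusionwise minimal set of size at most $a$ separating $X$ and $Y$, and such that $\mathrm{torso}(P,Z)$ has treewidth at most $f(a)$. Here $f$ is computable.*

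The recursion below follows the pattern of [20, Lemma 5.4].

*Proof of Theorem 4.1(b).* Deleting the vertices that a solution maps to $C$ leaves a bipartite graph. Using the FPT algorithm for BIPARTIZATION [21], find a set of at most $k$ vertices whose deletion makes $G$ bipartite, or reject. Try all valid colorings of this set, delete it, and update the budgets.

We are left with subproblems of the following form. We have a bipartite graph $P$, a budget function $K$ that may now take the value $0$, and for each vertex $v$ a set $D_v\subseteq V(H)$ of colors of deleted neighbors. The vertex $v$ must receive a color from its list
$$L(v)=\bigcap_{c\in D_v}N_H(c),$$
where $L(v)=V(H)$ if $D_v=\emptyset$.

We recurse on the total budget $a$ of the anchors. We may assume that $P$ is connected. Otherwise, solve each component for all budgets $K'\le K$, and combine the answers by dynamic programming over budget vectors.

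If some list contains no vertex of $H_0$, try each available anchor in it, delete the vertex, and recurse with anchor budget $a-1$.

Otherwise, for each $v$ with $D_v\ne\emptyset$, the nonempty set $L(v)\cap V(H_0)$ lies on one side of $H_0$. Fix a bipartition $\sigma:V(P)\to\{0,1\}$. Put $v$ into $X$ if this side is $\sigma(v)$, and into $Y$ otherwise.

*Case 1: $X$ or $Y$ is empty.* After exchanging the sides of $P$ if necessary, assume that $Y=\emptyset$. If $\theta$ is a solution, then by Lemma 4.3 so is $v\mapsto\varphi(\theta(v),\sigma(v))$. Thus it suffices to look for a side-preserving homomorphism to $H_0$.

We express the lists by a precoloring. For each $c\in V(H_0)$, add one vertex precolored $c$, and join it to all $v$ with $c\in D_v$. If $D_v$ contains an anchor, then $L(v)\cap V(H_0)$ is a single vertex, and we precolor $v$ with it. Exactly one new vertex is a star. Lemma 4.2, with budget $K(*)+1$, now solves the subproblem with one oracle query.

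*Case 2: $X$ and $Y$ are nonempty.* In any solution, the set $S$ of vertices mapped to anchors separates $X$ and $Y$. Indeed, each component of $P\setminus S$ is mapped into the bipartite graph $H_0$, so its sides are either all preserved or all exchanged. As $P$ is connected, every separating set is nonempty. In particular, we reject if $a=0$.

Let $Z$ be given by Lemma 4.4. The set $S$ contains a minimal separating set, so it meets $Z$. Consequently, every component of $P\setminus Z$ has at most $a-1$ vertices mapped to anchors.

The neighborhood of such a component is a clique of the torso, so its size is bounded by a function of $k$. Solve each component recursively for every coloring of its neighborhood and every budget $K'\le K$ with anchor budget at most $a-1$.

Compute a tree decomposition of the torso of bounded width [3], and assign each component to a bag containing its neighborhood. Combine the answers by the usual dynamic program, whose states consist of a coloring of a bag and a budget vector. It checks the lists and edges inside $Z$, and charges each vertex of $Z$ and each component once.

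In every case, a call makes a number of recursive calls bounded in terms of $k$ on each of a family of disjoint subgraphs, and the anchor budget decreases. The recursion depth is at most $k$, so the total time is $f(k)n^{O(1)}$ for a computable $f$. □

## 5 Undecidability and intermediate problems

For a set $E$ as in Section 2, apply Theorems 2.2, 3.1, and 4.1 in succession. Let $\Pi_E$ denote either the resulting $\mathrm{MinStar}$ problem or the resulting $(H,C,\le K)$-coloring problem. Everything below holds for both choices. The template is computable from a machine for $E$ and its space bound.

**Theorem 5.1.** *The problem $\Pi_E$ has the following properties.*

(a) *It has an algorithm that, for every $t\in E$, solves instances of size at most $2^{t^2}$ in time $f(k)2^{O(t^2)}$, where $f$ is computable.*

(b) *$k$-CLIQUE on $N$-vertex graphs reduces to $\Pi_E$, with parameter $k+O(1)$, in time $N^{O(1)}(2h+1)^{O(e(h)^4)}$, where $h=\lceil\log N\rceil$.*

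*In particular, $\Pi_E$ is FPT if $E$ is cofinite, and W[1]-hard if $E$ is finite.*

*Proof.* For (a), we may assume that $t$ is large. The $\mathrm{MinStar}$ instances to be solved have $O(2^{t^2})$ variables, which is less than $s(4^{t+1})$ by Theorem 2.2(a). By Theorem 3.1(b), each is solved in time $4^{(t+1)\gamma'}2^{O(t^2)}$, where $\gamma'$ is a computable function of $k$. Now use $2t\gamma'\le t^2+\gamma'^2$.

For (b), compute the derivation of Theorem 2.2(b), restrict it to width $N$, and apply Theorems 3.1(a) and 4.1(a).

If $E$ is cofinite, apply (a) with $t=\lceil\sqrt{\log n}\,\rceil$ to all sufficiently large instances of size $n$. If $E$ is finite, then $e(h)$ is bounded, so the reduction in (b) takes polynomial time. □

**Theorem 5.2.** *If $\mathrm{FPT}\ne\mathrm{W}[1]$, then neither the templates with an FPT problem nor the templates with a W[1]-hard problem are recursively enumerable.*

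*Proof.* Given a Turing machine, let $E$ be the set of those $t$ for which it halts on empty input within $\log t$ steps. Let $\overline E$ be the complement. Both sets are decidable in space $O(\log t)$.

If the machine halts, then $\Pi_E$ is FPT and $\Pi_{\overline E}$ is W[1]-hard. If it does not halt, the roles are exchanged. No problem is both FPT and W[1]-hard. Hence an enumeration of either family of templates would enumerate the nonhalting machines. □

To obtain intermediate problems, we let $E$ alternate between long intervals and long gaps, as in [17, 23]. Hypothesis 1.1 is used only in the next lemma, which tells us how long they must be.

**Lemma 5.3.** *Under Hypothesis 1.1, there is a computable function $r(n)\ge n$ with the following property. Let $U$ be a union of infinitely many intervals $[n,r(n)]$. There is no algorithm for CLIQUE and constant $c_0$ such that, for every fixed $k$, the running time is $O(N^{c_0})$ on graphs with $N\in U$ vertices.*

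*Proof.* Enumerate the Turing machines as $M_1,M_2,\dots$. For all $i$ and $c\ge3$, there are infinitely many graphs on which $M_i$ fails to decide $\kappa(c)$-CLIQUE within $N^c$ steps. Otherwise, adding a finite table would contradict the hypothesis.

Let $r(n)\ge n$ be the least number such that, for all $i\le n$ and $3\le c\le n$, some such graph has between $n$ and $r(n)$ vertices. Exhaustive search computes $r(n)$.

Suppose that an algorithm as in the statement exists, and implement it on a Turing machine. Choose $c\ge3$ larger than the resulting exponent, which is independent of $k$. With $k=\kappa(c)$ fixed, the algorithm is some $M_i$. It is correct within $N^c$ steps for all large $N\in U$, contradicting the choice of $r$. □

**Theorem 5.4.** *Under Hypothesis 1.1, there are sets $E_0,E_1,\dots$ such that each $\Pi_{E_j}$ is neither FPT nor W[1]-hard. Moreover, for $j\ne j'$ there is no parameterized Turing reduction from $\Pi_{E_j}$ to $\Pi_{E_{j'}}$.*

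*Proof.* Fix a Turing machine that, on input $1^x$, writes $r(2^{2^{5x}})$ in unary. Let $R(x)$ be its running time. Define
$$\tau_1=1,\qquad\tau_{i+1}=R(\tau_i),\qquad b_i=2^{\tau_i},\qquad n_i=2^{b_i^5}.$$
Then $r(n_i)\le\tau_{i+1}<b_{i+1}$. Given $t\ge2$, we can find the index $i$ with $b_i\le t<b_{i+1}$ in space $O(\log t)$. To do so, compute $\tau_1,\tau_2,\dots$, stopping as soon as a simulation exceeds $\log t$ steps.

Let $I_j$ be the set of odd multiples of $2^j$. These sets are infinite and pairwise disjoint. Put
$$E_j=\bigcup_{i\notin I_j}[b_i,b_{i+1}),\qquad U_j=\bigcup_{i\in I_j}[n_i,r(n_i)].$$
Each $E_j$ is decidable in space $O(\log t)$. Fix $j\ne j'$, and consider $N\in[n_i,r(n_i)]$ with $i\in I_j$. We make two observations.

*The reduction from CLIQUE to $\Pi_{E_j}$ takes time $N^{O(1)}$.* The number $h=\lceil\log N\rceil$ satisfies $b_i^5\le h<b_{i+1}$. As $E_j$ avoids $[b_i,b_{i+1})$, its largest element up to $h$ is below $b_i\le h^{1/5}$. The extra factor in Theorem 5.1(b) is therefore $(2h+1)^{O(h^{4/5})}=N^{O(1)}$.

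*For every constant $c\ge1$, instances of $\Pi_{E_{j'}}$ of size at most $N^c$ are solved in time $f(k)N^{O(c)}$, provided that $i$ is large.* Indeed, $t=\lceil\sqrt{c\log N}\,\rceil$ then satisfies $b_i\le t<b_{i+1}$. Since $i\notin I_{j'}$, we have $t\in E_{j'}$, and Theorem 5.1(a) applies.

Suppose that $\Pi_{E_j}$ reduces to $\Pi_{E_{j'}}$. Compose this reduction with the reduction from CLIQUE. By the first observation, there is a constant $c$, independent of $k$, such that for every fixed $k$ and all large $N\in U_j$, the composition runs in time at most $N^c$. Its queries have size at most $N^c$ and parameters bounded in terms of $k$. By the second observation, they can be answered in time $O(N^{c'})$, with $c'$ independent of $k$. This contradicts Lemma 5.3.

In particular, $\Pi_{E_j}$ is not FPT, since it would then reduce to $\Pi_{E_{j'}}$ without any queries. Finally, if $\Pi_{E_{j'}}$ were W[1]-hard, we could use a reduction from CLIQUE to it in place of the composition above, and reach the same contradiction. □

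## 6 Conclusions

The parameterized complexity of a fixed homomorphism problem with budgets depends on how large its gadgets must be, and this size can encode an arbitrary computation. As a result, tractability is undecidable unless $\mathrm{FPT}=\mathrm{W}[1]$, and under Hypothesis 1.1 the dichotomy proposed in [20] for $(H,C,\le K)$-coloring is false.

The construction leaves the following questions unanswered.

- Can Hypothesis 1.1 be weakened to $\mathrm{FPT}\ne\mathrm{W}[1]$ in Theorem 5.4? Our gaps depend only on the input size, and Lemma 5.3 needs to know which clique size defeats a given exponent.

- Does the theorem extend to $(H,C,K)$-coloring, where the budgets must be met exactly? Our algorithms use the freedom to spend less than the budget.

- Which natural restrictions restore a dichotomy? Our languages need constraints that cannot be violated and a large domain, and our graph problems have no lists.
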